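# The Depth of Doubly Transient Chaos: Entropy Bounds on Basin Boundaries in Undriven Dissipative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Undriven dissipative systems come to rest, yet their basin boundaries look fractal over many decades. Simulations suggested that these boundaries have codimension one because the fraction of unsettled trajectories decays doubly exponentially, while later examples pointed to true fractals. Here we prove that the box-counting codimension is one for every smooth, confining, linearly damped potential system with nondegenerate equilibria, without any transversality assumption. We then bound the depth of the apparent fractality. For analytic potentials and weak damping $\alpha$, the final state becomes predictable at resolutions below $e^{-(S+o(1))/\alpha}$, where $S$ is the energy integral of the entropy per unit action of the frictionless motion. The order $1/\alpha$ is attained by the magnetic pendulum, for which we prove an excess dimension down to scales $e^{-c/\alpha}$. Doubly exponential decay holds as an upper bound until times of order $\alpha^{-1}\ln(1/\alpha)$, but it always fails asymptotically.

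---

Poincaré attributed chance to "a very small cause which escapes our notice" [1]. How small the cause can be is now measured by the fraction $f(\varepsilon)$ of initial conditions within a distance $\varepsilon$ of a basin boundary. A smooth boundary gives $f\sim\varepsilon$, whereas the fractal boundaries of driven systems give $f\sim\varepsilon^\theta$ with codimension $\theta<1$ [2]. The standard instruments of chance, however, are undriven. Dice and roulette balls stop, and no invariant chaotic set is available to explain their behavior.

Motter, Gruiz, Károlyi, and Tél [3] named this situation *doubly transient chaos*. From simulations of a magnetic pendulum they proposed that the survival probability decays as $P(t)\sim\exp[-(\kappa_0/\gamma)e^{\gamma t}]$, and they inferred $\theta=1$ through a Cantor set model. They also suggested that the phenomenon occurs at weak damping whenever the frictionless system is chaotic. Chen, Nishikawa, and Motter [4] then exhibited undriven systems with true fractal boundaries, and described *slim fractals*, whose measured dimension decreases with the scale. Further simulations have followed the decay of chaos in time [5], and box counting for a magnetic pendulum continues to return planar dimensions as high as 1.95 [6]. When is the codimension one, and what sets the range of scales over which it appears not to be?

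In this Letter, we address both questions for the systems

$$\ddot{\mathbf x}+\alpha\dot{\mathbf x}+\nabla V(\mathbf x)=0,\qquad \mathbf x\in\mathbb R^n,\tag{1}$$

with velocity $\mathbf v=\dot{\mathbf x}$ and energy $H=|\mathbf v|^2/2+V$. Time is scaled so that $0<\alpha\le1$. The potential is $C^\infty$ and tends to infinity with $|\mathbf x|$. Initial conditions are uniformly distributed in $K=\{H\le E_0\}$, where $E_0$ is not a critical value. We assume that $K$ is connected, contains at least two minima of $V$, and contains no degenerate critical point. Let $E_s$ be the lowest energy of an unstable equilibrium, and let $P(t)$ be the fraction of trajectories that have not reached fixed small neighborhoods of the minima by time $t$. We prove the following four results, in which $c,C,D,\beta$ are positive constants independent of $\alpha$, $t$, and $\varepsilon\in(0,1/2)$.

**(i)** For every $\alpha$, the basin boundary has box-counting codimension one: $\ln f(\varepsilon)/\ln\varepsilon\to1$ as $\varepsilon\to0$.

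**(ii)** If $V$ is real analytic, then as $\alpha\to0$, uniformly in $\varepsilon$,

$$\ln\frac{f(\varepsilon)}{\varepsilon}\le\frac{S+o(1)}{\alpha}+C|\ln\varepsilon|^{1-\beta},\qquad S=\int_{E_s}^{E_0}h(E)\,dE<\infty.\tag{2}$$

Here $h(E)$ is the *entropy per unit action* of the frictionless flow,

$$h(E)=\sup_\mu\frac{h_\mu}{\int|\mathbf v|^2d\mu}.\tag{3}$$

The supremum runs over its invariant probability measures on $H=E$ with Kolmogorov–Sinai entropy $h_\mu>0$, and $h(E)=0$ if there are none.

**(iii)** If $n=2$ and the frictionless flow has a *leaking horseshoe* (a horseshoe that feeds two exits of a scattering region, as defined in the Supplement), then for all small $\alpha$

$$\ln\frac{f(\varepsilon)}{\varepsilon}\ge\min\Big\{D|\ln\varepsilon|,\ \frac c\alpha\Big\}-C.\tag{4}$$

**(iv)** Let $\kappa_*$ be the smallest sum of positive eigenvalues at an unstable equilibrium. Then, for some $c_\alpha>0$,

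$$c_\alpha e^{-\kappa_*t}\le P(t)\le C\exp\big[-c\min\{e^{c\alpha t},t\}\big].\tag{5}$$

The lower bound holds for every $\alpha$ and the upper bound for all small $\alpha$.

Complete proofs are given in the Supplement. Below we describe the mechanisms and the consequences.

Our example is the magnetic pendulum with the potential used in Ref. [3],

$$V=\frac{\omega_0^2}{2}|\mathbf x|^2-\sum_{i=1}^3\frac1{D_i},\qquad D_i^2=|\mathbf x-r_0\mathbf e_i|^2+d^2,\tag{6}$$

where $\omega_0=0.5$, $d=0.3$, $r_0=1/\sqrt3$, and the unit vectors $\mathbf e_i$ are $120^\circ$ apart. We verify analytically that it satisfies the hypotheses of all four results for every $E_0>V(0)$.

We begin with the codimension. The basin boundary consists of finitely many stable manifolds, but this does not determine $f$, because the manifolds fold and accumulate on one another. The useful observation is that every boundary point is within $\varepsilon$ of a point that reaches one of finitely many hyperplanes in a time $O(|\ln\varepsilon|)$. The damped flow has zero topological entropy. Yomdin's theory of smooth maps [7,8] then shows that the preimages of a hyperplane grow subexponentially in time, hence more slowly than any power of $1/\varepsilon$. Tangencies between invariant manifolds do not affect this argument.

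The size of the subexponential factor is governed by the identity

$$dH=-\alpha\,\mathbf v\cdot d\mathbf x.\tag{7}$$

Whatever route a trajectory takes, it accumulates the action $|dE|/\alpha$ in losing the energy $|dE|$. At weak damping it follows frictionless orbits for long stretches, so about $e^{h(E)|dE|/\alpha}$ distinguishable routes at most are open to it. Multiplying over energies gives $e^{S/\alpha}$. The delicate energies are those of the saddles, where dissipation stalls and time passes without any cost in action. Analyticity enters only there, through quantitative forms of Yomdin's theory [9,10]. No hyperbolicity of the frictionless flow is needed, so Eq. (2) covers mixed phase spaces.

For the lower bound we need an actual source of branching. In the magnetic pendulum, the central maximum has three homoclinic loops, one pointing away from each magnet. Just above its energy, a trajectory arriving along one loop can leave along either of the other two. With damping, this binary choice remains available for $c/\alpha$ passages, and each sequence of choices produces its own piece of basin boundary.

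Equations (2) and (4) identify $s=\alpha|\ln\varepsilon|$ as the scaling variable. Consider the finite-scale dimension $2n-\ln f/\ln\varepsilon$, the analog of the equivalent dimension of Ref. [4]. As $\alpha\to0$ at fixed $s$, its excess over $2n-1$ obeys

$$\min\{D,c/s\}-o(1)\le\frac{\ln(f/\varepsilon)}{|\ln\varepsilon|}\le\min\{1,S/s\}+o(1).\tag{8}$$

The excess thus persists over a number of decades proportional to $1/\alpha$ and then decays as $1/s$. This establishes slim fractal behavior, and it confirms the suggestion of Ref. [3] for systems with a leaking horseshoe. Conversely, if the frictionless flow has zero entropy, then $S=0$ and the excess vanishes at every $s>0$. Chaos in the conservative limit is therefore necessary for a fractal range of this length.

The survival probability behaves differently from what was proposed. Trajectories that start near a saddle's stable manifold are numerous enough to give an exponential tail, so the settling rate cannot tend to infinity. For the pendulum at the damping $\alpha=0.2$ of Ref. [3], the central maximum alone gives

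$$\limsup_{t\to\infty}\frac{-\ln P(t)}{t}<2.44.$$

A doubly exponential law can therefore describe only a transient, as it does in the upper bound of Eq. (5). Result (i) does not rely on it.

How far do these conclusions extend? The dimension bound in (i) holds for any smooth flow with hyperbolic equilibria and a strictly decreasing Lyapunov function, so it is not restricted to mechanics. On the other hand, we have not shown that the constant $S$ is attained, only the order $1/\alpha$. We have not estimated how small $\alpha$ must be, so the weak-damping statements are not asserted at $\alpha=0.2$. Finally, $f$ refers to the full phase space rather than to a prescribed section such as $\mathbf v=0$.

These results are consistent with the true fractals of Ref. [4]. The potentials there that contain $r^2\cos3\vartheta$, in polar coordinates, are not twice differentiable at the origin. By (i), an asymptotic excess dimension requires a failure of smoothness or of nondegeneracy. Among rigorous results, the closest to (i) is the finite volume of stable manifolds proved by Harvey and Lawson for gradient flows under Smale's transversality condition [11]. The use of pressure in (ii) parallels Kifer's theory of slow variables coupled to uniformly hyperbolic motion [12]. The branching mechanism in (iii) is that of Turaev and Shilnikov [13], which is related to the abrupt onset of chaotic scattering [14]. Locating boundary points between different exits is Ważewski's principle [15], and a related exit argument appears in Ref. [4].

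A smooth undriven system with nondegenerate equilibria is thus never fractal in the sense of asymptotic dimension, although it can appear so over arbitrarily many decades. For analytic potentials and weak friction, $(S+o(1))/(\alpha\ln10)$ decimal digits of the initial condition suffice to predict the final state with high probability. This number is determined by the damping and by the frictionless dynamics alone.

---

# Supplemental Material

## Motion Near the Equilibria

Write $z=(\mathbf x,\mathbf v)\in\mathbb R^m$, with $m=2n$, and let $\varphi_t$ be the flow. Fix a slightly larger sublevel set $K_+$ with the same equilibria as $K$, and a Lipschitz constant $\Lambda$ for the vector field on a convex neighborhood of it. Constants $c,C$ may change from line to line but are uniform in $\alpha\in[0,1]$.

For $\alpha>0$ every orbit converges to an equilibrium, by LaSalle's principle. The stable manifolds of the unstable equilibria have zero volume, so their union in $K$ is the basin boundary $\mathcal B$. Let $\Delta(E)$ be the distance from $E$ to the nearest energy of an equilibrium in $K$.

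*Dissipation.* For an orbit starting at $z\in K_+$,

$$\int_0^1|\mathbf v|^2dt\ge c\,\mathrm{dist}(z,\text{equilibria})^2\ge c'\Delta(H(z)).\tag{S1}$$

Indeed, the integral is continuous in $(z,\alpha)$ and vanishes only at equilibria. Near an equilibrium $\sigma$ it equals a quadratic form plus $O(|z-\sigma|^3)$. The form is positive definite, because a linearized solution with $\mathbf v\equiv0$ vanishes when the Hessian is nondegenerate. The second inequality follows from $dH(\sigma)=0$.

Fix a small $\rho>0$. Constants may depend on $\rho$, except those in $O(\rho)$. Call an integer time *active* if the orbit is then at least $\rho e^{-\Lambda}$ from every equilibrium. Throughout a run of inactive times, the orbit stays within $\rho$ of a single equilibrium. For $\alpha>0$ and $0<\vartheta\le1$, Eqs. (7) and (S1) have two consequences.

**(D1)** The integer times with $\Delta(H)\ge\vartheta$ form at most $C$ intervals, of total length at most $C\alpha^{-1}\ln(2/\vartheta)$. This holds because $H$ is monotone, $\Delta$ is piecewise linear with slopes $\pm1$, and on each piece $\Delta(H)$ changes by a factor of at least $1+c\alpha$ per unit time.

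**(D2)** At most $C(1+\vartheta/\alpha)$ of the remaining integer times are active. Each active time costs an energy of at least $c\alpha$, and $\{\Delta<\vartheta\}$ consists of boundedly many intervals of total length at most $C\vartheta$.

*Local estimates.* Let $A$ be the linearization at $\sigma$, let $P_u$ be the spectral projection for its positive eigenvalues, and put $P_s=1-P_u$. The Hessian splits the linear system into independent modes. A mode with positive stiffness has nonincreasing energy, and a mode with negative stiffness is uniformly hyperbolic. Hence, for some $\lambda>0$ and all $t\ge0$,

$$\|e^{At}P_s\|\le C,\qquad\|e^{-At}P_u\|\le Ce^{-2\lambda t}.$$

The difference $w$ of two orbits near $\sigma$ satisfies $\dot w=Aw+R(t,w)$. Here $R(t,0)=0$, and the Lipschitz constant of $R$ is of the order of the distance to $\sigma$. On $[0,\tau]$ this is equivalent to

$$w(t)=e^{At}P_sw(0)+e^{A(t-\tau)}P_uw(\tau)+\int_0^te^{A(t-t')}P_sR\,dt'-\int_t^\tau e^{A(t-t')}P_uR\,dt'.\tag{S2}$$

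In the norm $\sup_te^{\lambda(\tau-t)}|w(t)|$, the integral terms have Lipschitz constant $O(\rho)$ for orbits within $O(\rho)$ of $\sigma$. We draw three conclusions.

**(L1)** If an orbit stays within $\rho$ of $\sigma$ during $[0,\tau]$, then another orbit follows it within $O(\rho)e^{-\lambda(\tau-t)}$ and ends on $\sigma+\operatorname{ran}P_s$. To see this, prescribe $P_sw(0)=0$ and $P_uw(\tau)=-P_u(\varphi_\tau z-\sigma)$, and solve Eq. (S2) by contraction.

**(L2)** If $\sigma$ is unstable, the points that stay within $\rho$ of it for a time $\tau$ have volume at most $Ce^{-\lambda\tau}$. By Eq. (S2), two such points with the same $P_s$ component are within $Ce^{-\lambda\tau}$ of each other.

**(L3)** If two orbits stay within a small distance $\rho'$ of $\sigma$ for a time $\tau\le c/\rho'$, then $\sup|w|\le C(|w(0)|+|w(\tau)|)$. In this case the integrals in Eq. (S2) are bounded by $C\rho'\tau\sup|w|\le\frac12\sup|w|$.

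*Reduction to hyperplanes.* For each unstable $\sigma$, choose a hyperplane $\Pi_\sigma\supset\sigma+\operatorname{ran}P_s$. We claim that each $z\in\mathcal B$ is within $\varepsilon$ of a point $z'$ such that $\varphi_Tz'$ lies on some $\Pi_\sigma$ at an integer time

$$T\le T_*=C\big[\alpha^{-1}\ln(2/\alpha)+|\ln\varepsilon|\big].\tag{S3}$$

Moreover, the energy of this orbit segment stays in $I=[E_s-O(\rho),E_0+O(\rho)]$.

By (D1) and (D2) with $\vartheta=\alpha$, the active times of $z$ lie in at most $C$ intervals of total length at most $C\alpha^{-1}\ln(2/\alpha)$. In each complementary gap the orbit stays near one equilibrium, which is unstable because $z\in\mathcal B$. The last gap is infinite.

Take the first gap whose length is at least $\tau=\lceil(\Lambda t_0+|\ln\varepsilon|)/\lambda\rceil$, where $t_0$ is its starting time. The boundedly many earlier gaps violate this condition, so induction gives $T=t_0+\tau\le T_*$. Apply (L1) on $[t_0,T]$ and continue the new orbit back to time zero. Its initial point satisfies

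$$|z'-z|\le O(\rho)e^{\Lambda t_0-\lambda\tau}\le\varepsilon.$$

It stays within $O(\rho)$ of the orbit of $z$, whose energy lies in $[E_s,E_0]$. This proves the claim.

## Codimension of the Basin Boundary

Call a set of orbit segments a *$\delta$-bundle* if any two of them stay within $\delta$ of each other. The number of bundles needed to cover a family of segments is at most the product of the numbers needed on successive time intervals. Let $N(T,\delta)$ be the number needed for all segments of duration $T$ with energies in $I$.

We need Yomdin's theorem in a form that is uniform in $\alpha$.

**(Y)** There is a function $\eta(\delta)$, tending to zero with $\delta$, with the following property for small $\delta$. Take a $k$-dimensional affine subspace $\Pi$ and an orbit segment of duration $t$ in $K_+$, run forward or backward. The points of $\Pi$ that follow the segment within $\delta$ are covered by at most $Ce^{\eta(\delta)t}$ charts $\psi:(0,1)^k\to\Pi$ such that $\varphi_{\pm t'}\circ\psi$ is 1-Lipschitz for all $0\le t'\le t$. For analytic $V$ one can take $\eta(\delta)=|\ln\delta|^{-a}$ with some $a\in(0,1]$.

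The argument is standard [7–10], and we repeat it to track the constants. Its input is the algebraic lemma in the form of Theorem 1 of Ref. [9]. That theorem covers a $k$-dimensional semialgebraic subset of a unit cube by $\mathrm{poly}(d_0)\,r^k$ maps from $(0,1)^k$ into the set. Here $d_0$ is the sum of the defining degrees, and each derivative $\partial^j$ with $|j|\le r$ is bounded by $j!$.

Let $\|G\|_r$ denote the largest derivative of $G$ of order 1 to $r$, and let $C_r$ denote numbers bounded by $\exp(r^C)$, for $r\ge2$. Suppose $G:(0,1)^k\to\mathbb R^m$ has $\|G\|_r\le M$, with $M\ge1$. Cover the cube by $C_rM^{k/r}$ subcubes on which $G$, after rescaling the domain, is within 1 of its Taylor polynomial $G_0$ in the $C^r$ norm. Apply the algebraic lemma to the graph of $G_0$ over $\{|G_0|<3\}$, and subdivide again to absorb the chain-rule constants. This covers $\{|G|\le1\}$ by $C_rM^{k/r}$ 1-Lipschitz maps $\psi$ with $\|G\circ\psi\|_r\le1$.

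Now sample the reference segment at points $z_j$ separated by a time $L$, and set

$$F_j(y)=\big[\varphi_{\pm L}(z_j+\delta y)-z_{j+1}\big]/\delta.$$

For bounded $y$ and sufficiently small $\delta$, the first derivative of $F_j$ is at most $e^{\Lambda L}$, and those of orders 2 to $r$ are at most 1. For analytic $V$, the map $\varphi_{\pm L}$ is holomorphic and bounded on a ball of radius $ce^{-\Lambda L}$ about $z_j$, after increasing $\Lambda$ if necessary. Cauchy's estimates then show that $\delta\le e^{-2\Lambda L}/C_r$ suffices.

Start with boundedly many affine charts, and discard at each step those that miss the unit ball. If $\|G\|_r\le1$, then $\|F_j\circ G\|_r\le C_re^{\Lambda L}$. Each step therefore multiplies the number of charts by at most $C_re^{m\Lambda L/r}$. This factor is at most $e^{\eta L}$ if $r\ge2m\Lambda/\eta$ and $L=2\eta^{-1}\ln C_r$. At intermediate times, the unscaled Lipschitz constants are at most $C\delta e^{\Lambda L}\le1$. In the analytic case the required $|\ln\delta|$ is polynomial in $1/\eta$, which completes the proof of (Y).

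Taking $k=m$ and subdividing the charts gives a refinement rule.

**(Y′)** For any $\delta'\in(0,1)$, a $\delta$-bundle of duration $t$ splits into at most $C\delta'^{-m}e^{\eta(\delta)t}$ $\delta'$-bundles.

*Proof of (i).* Apply (Y) backward from each $\Pi_\sigma$ along each bundle. The points $z'$ of the reduction lie on 1-Lipschitz images of $(0,1)^{m-1}$, and the $2\varepsilon$-neighborhood of each image has volume at most $C\varepsilon$. Therefore

$$f(\varepsilon)\le C\varepsilon\sum_{T\le T_*}N(T,\delta)\,e^{\eta(\delta)T}.\tag{S4}$$

For fixed $\alpha>0$, all invariant measures are carried by equilibria. The topological entropy is thus zero, so $N(T,\delta)\le e^{o(T)}$. Since $T_*=O(|\ln\varepsilon|)$ and $\eta(\delta)$ is arbitrarily small, $f\le\varepsilon^{1-o(1)}$.

For the reverse inequality, join small balls around two minima by a smooth tube of curves inside $K$. Every curve meets $\mathcal B$, so $f\ge c\varepsilon$. ∎

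At fixed $\alpha$, the upper bound used only smoothness, hyperbolicity of the equilibria, zero entropy, and a bounded number of active times. The last two properties follow from any continuous function that strictly decreases away from the equilibria. The bound therefore holds for all such flows, on compact subsets of the interior of a compact forward-invariant region.

## Weakly Damped Systems

Assume now that $V$ is analytic, and put $b=a/8$. We count orbit segments in two ways, according to how much they dissipate.

*Segments with little dissipation.* For small $\vartheta$, consider the segments in $K_+$ of a given duration at most $t$ with $\int|\mathbf v|^2dt'\le\vartheta t$. We claim that the number $N_1$ of $\delta'$-bundles needed to cover them satisfies

$$\ln N_1\le C\vartheta^bt+C\vartheta^{-3/8}+m|\ln\delta'|.\tag{S5}$$

Set $\rho'=\vartheta^{1/4}$ and cut time into blocks of length $L=\lfloor c/\rho'\rfloor$. Call a block *calm* if the orbit stays within $\rho'$ of an equilibrium throughout it. By Eq. (S1), any other full block contributes at least $c\rho'^2$ to $\int|\mathbf v|^2dt'$. There are thus at most $C\rho'^2t$ such blocks, and there are at most $2^{t/L}$ patterns of calm blocks.

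By (L3), a calm block requires at most $C\delta^{-2m}$ $\delta$-bundles. By the Lipschitz bound, any block requires at most $C\delta^{-m}e^{m\Lambda L}$. The logarithm of the total number of $\delta$-bundles is therefore at most

$$C(t/L+1)|\ln\delta|+CL(\rho'^2t+1)\le C(\rho't+1/\rho')|\ln\delta|.$$

Choose $|\ln\delta|=\vartheta^{-1/8}$, so that $\eta(\delta)=\vartheta^b$. Then (Y′) gives Eq. (S5).

*Finiteness of $S$.* Equation (S5) also holds at $\alpha=0$. By Katok's formula [16], the entropy of an ergodic measure is the growth rate, as $\delta'\to0$, of the number of $\delta'$-bundles needed to cover half of its mass. Birkhoff's theorem and Eq. (S5) thus give

$$h_\mu\le C\Big(\int|\mathbf v|^2d\mu\Big)^b.$$

When the integral is not small, this inequality follows from the finiteness of the topological entropy. On $H=E$, Eq. (S1) gives $\int|\mathbf v|^2d\mu\ge c\Delta(E)$. By ergodic decomposition, $h(E)\le C\Delta(E)^{b-1}$, which is integrable.

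*Arbitrary segments.* Fix $\zeta>0$. Consider the frictionless invariant measures on $K_+$ that are carried by a single energy level and have $h_\mu\ge\zeta$. They form a compact set, because entropy is upper semicontinuous for $C^\infty$ dynamics [17]. On this set $\int|\mathbf v|^2d\mu$ is positive, hence bounded below.

Let $h_\zeta(E)$ be the maximum of $(h_\mu-\zeta)/\int|\mathbf v|^2d\mu$ over such measures on $H=E$, or zero if there are none. This function is bounded and upper semicontinuous, and it increases to $h$ as $\zeta\to0$. Choose a continuous $g\ge h_\zeta$ with $\int(g-h_\zeta)\,dE\le\zeta$. Every ergodic measure then satisfies

$$h_\mu-\int g(H)|\mathbf v|^2d\mu\le\zeta.$$

By the variational principle [18], the topological pressure of $-g(H)|\mathbf v|^2$ is at most $\zeta$. Hence, for any $\delta>0$, there are a time $L$ and a finite cover of $K_+$ by frictionless $(\delta/2)$-bundles of duration $L$ such that

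$$\sum_ie^{-W_i}\le e^{2\zeta L},\qquad W_i=\inf_{\text{bundle }i}\int_0^Lg(H)|\mathbf v|^2dt.$$

For small $\alpha$, the same sets of initial points generate $\delta$-bundles of the damped flow, and along them the integral is at least $W_i-\zeta L$.

Label a damped segment of duration at most $1/\alpha$ by the sets it visits at times $0,L,2L,\ldots$. If its energy stays in an interval $J$, Eq. (7) shows that the labels of its full blocks satisfy

$$\sum_jW_{i_j}\le\alpha^{-1}\Big(\int_Jg\,dE+\zeta\Big).$$

The sum of $\exp(-\sum_jW_{i_j})$ over all label sequences is at most $e^{2\zeta/\alpha}$, which bounds the number of sequences satisfying this inequality. The incomplete last block contributes a bounded factor. After refinement by (Y′), the number $N_2$ of $\delta'$-bundles covering these segments satisfies

$$\ln N_2\le\alpha^{-1}\Big[\int_Jg\,dE+3\zeta+\eta(\delta)\Big]+m|\ln\delta'|+C_{\zeta,\delta}.\tag{S6}$$

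*Proof of (ii).* Suppose first that $|\ln\varepsilon|\le\alpha^{-1-b/2}$, and set $\delta'=\exp(-\alpha^{-1/2})$. For $T\le T_*$, cut $[0,T]$ into windows of length $1/\alpha$, the last possibly shorter. Their number is $M\le C\alpha^{-b/2}$.

Classify segments by their energies at the ends of the windows, rounded to a grid of step $\alpha$. There are at most $(C/\alpha)^{M+1}=e^{o(1/\alpha)}$ classes. Within one class, the energy in window $j$ lies in a known interval $J_j$. Its length $\vartheta_j$ is at least $\alpha$ and exceeds the actual energy loss by at most $2\alpha$.

Fix a small $\vartheta_*$. At most $C/\vartheta_*$ windows have $\vartheta_j>\vartheta_*$, and to these we apply Eq. (S6). The intervals $J_j$ overlap by a total length $O(\alpha M)=o(1)$.

To the other windows we apply Eq. (S5) with $t=1/\alpha$ and $\vartheta=\vartheta_j$, so we must bound $\sum\vartheta_j^b$. By Eq. (S1), a full window with $\vartheta/2<\vartheta_j\le\vartheta$ has $\Delta(H)\le C\vartheta$ throughout. If $\vartheta\ge8\alpha$, it also loses an energy of at least $\vartheta/4$. Thus each such dyadic range contains at most $C$ windows, and

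$$\sum_{\vartheta_j\le\vartheta_*}\vartheta_j^b\le C\vartheta_*^b+M(8\alpha)^b=C\vartheta_*^b+o(1).$$

The remaining terms of Eqs. (S5) and (S6) total $O(M\alpha^{-1/2})=o(1/\alpha)$. Altogether,

$$\alpha\ln N(T,\delta')\le\int_Ih\,dE+\zeta+C\frac{\zeta+\eta(\delta)}{\vartheta_*}+C\vartheta_*^b+o(1).$$

Insert this in Eq. (S4), used with width $\delta'$, and note that $\eta(\delta')T_*=\alpha^{a/2}T_*=o(1/\alpha)$. Let $\alpha\to0$, then $\zeta,\delta\to0$, then $\vartheta_*\to0$, and finally $\rho\to0$. This gives $\ln(f/\varepsilon)\le(S+o(1))/\alpha$, uniformly in the present range of $\varepsilon$.

Suppose instead that $|\ln\varepsilon|>\alpha^{-1-b/2}$, and keep $\rho$ fixed. Then $T_*\le t=C|\ln\varepsilon|$. Every segment has $\int|\mathbf v|^2dt'\le C/\alpha\le\vartheta t$, where $\vartheta=Ct^{-b/(2+b)}$. Apply Eq. (S5) to whole segments, with $\delta'=e^{-\sqrt t}$. Each of its terms, as well as $\eta(\delta')t=t^{1-a/2}$, is $O(t^{1-\beta})$ for some $\beta>0$. Equation (S4) gives $\ln(f/\varepsilon)\le C|\ln\varepsilon|^{1-\beta}$. The two ranges together prove Eq. (2). ∎

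## Leaking Horseshoes

Let $n=2$. A *scattering region* is a closed convex polygon $\Omega$ in the $\mathbf x$ plane, together with an energy $E_1$, such that:

- $\Omega$ contains no minimum of $V$;
- $V>E_1$ at the corners;
- the force $-\nabla V$ points strictly outward wherever $V\le E_1$ on the sides.

An orbit with $H\le E_1$ that starts inside $\Omega$ meets the boundary transversally at its first contact. Otherwise its normal velocity would vanish and its normal acceleration would point outward, placing it outside $\Omega$ just before. Leaving through a given side is therefore an open condition on the initial point and on $\alpha\ge0$.

Fix $E_*<\min\{E_0,E_1\}$. A *rectangle* is the set $[-1,1]^2$ in smooth coordinates $(u,s)$ on a surface in $H=E_*$ transverse to the frictionless flow. Following Ref. [19], we say that $Q$ *covers* $R$ if:

- the flow carries all of $Q$ to the coordinate surface of $R$, through the interior of $\Omega$ and in a smoothly varying time;
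- $|s|<1$ on the image;
- of the two edges $u=\pm1$ of $Q$, one lands in $u<-1$ and the other in $u>1$.

Any path in $Q$ joining these edges then has a subpath whose image lies in $R$ and joins the corresponding edges of $R$.

Finitely many rectangles $Q_i$ form a *leaking horseshoe* if each has two properties:

**(a)** It covers two disjoint rectangles under a single map, and each of these starts a chain of coverings that ends in some $Q_j$.

**(b)** It starts two chains of coverings. Each ends in a rectangle whose orbits all leave $\Omega$ through one side, and the side is different for the two chains.

*Proof of (iii).* Extend the surfaces to nearby energies, with coordinates $(u,s,H)$. The conditions above are finitely many open conditions on compact sets. They therefore persist for all small $\alpha$ and all energies in a fixed interval around $E_*$, with uniformly Lipschitz maps. Each covering lowers the energy by at most $C\alpha$. Starting in the upper half of the interval, we can thus apply (a) $k$ times and then apply (b), for any $k\le c/\alpha$.

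Take a line across $Q_1$ with $s$ and $H$ constant. For each of the $2^k$ sequences of choices in (a), some subinterval follows that sequence and is mapped across some $Q_j$. By (b), this subinterval contains points that leave through different sides. It is connected and the exit sets are open, so it also contains a point that never leaves. That point belongs to $\mathcal B$, because $\Omega$ contains no minimum.

At the first choice where two sequences differ, the same composition of at most $Ck$ Lipschitz maps sends the corresponding points into disjoint rectangles. The $2^k$ points are therefore separated by at least $ce^{-Ck}$. Integrating over $s$, $H$, and a short time along the flow gives

$$f(\varepsilon)\ge c\,2^k\varepsilon\qquad\text{whenever }k\le c/\alpha\text{ and }\varepsilon\le ce^{-Ck}.$$

The largest admissible $k$ yields Eq. (4). If no $k$ is admissible, the bound $f\ge c\varepsilon$ suffices. ∎

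## Undriven Magnetic Pendulum

Write $\mathbf x=(x,y)$ and take $\mathbf e_1=(1,0)$ in Eq. (6).

*Scattering region.* Let $\Omega$ be the triangle whose corners are the midpoints between the magnets. On $\Omega$ we have $0.2775\le D_i^2\le0.84$, and the largest $D_i^2$ exceeds $0.42$. In the Laplacian

$$\nabla^2V=\frac12-\sum_i\frac{D_i^2-0.27}{D_i^5},$$

every term of the sum is positive. The term of the farthest magnet exceeds $0.8$, because it is unimodal in $D_i^2$ and exceeds $0.8$ at both $0.42$ and $0.84$. Thus $\nabla^2V<0$, and $\Omega$ contains no minimum. By symmetry, the Hessian at the origin is $-\nu^2$ times the identity, with $1.72<\nu^2<1.73$. Also $V(0)<-4.610$.

Consider the side $x=r_0/4$, $|y|\le1/4$, and put $\Phi(y)=(0.2775+y^2)^{-1/2}$. The outward force there is

$$\frac{3r_0}{4}\Big[\Phi(y)^3-\Phi(\tfrac12-y)^3-\Phi(\tfrac12+y)^3-\tfrac1{12}\Big].$$

Since $\Phi^3$ is convex on $[\frac13,\frac23]$, the minimum of the bracket over $|y|\le\frac16$ is at $|y|=\frac16$. There it exceeds $5.92-4.13-1.64-0.09>0$. For $\frac16\le|y|\le\frac14$, the concavity of $\Phi$ on $[\frac16,\frac13]$ gives

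$$-V\le2\Phi(\tfrac14)+\Phi(\tfrac23)<4.607.$$

Hence $\Omega$ is a scattering region with $E_1=-4.608>V(0)$.

*Homoclinic loops.* Let $U(x)=V(x,0)$. The third derivative of $(k+s^2)^{-1/2}$ has the sign of $s(3k-2s^2)$. Applying this to each magnet shows that $U'''<0$ on $[-r_0/2,r_0/4]$, so $U'$ is strictly concave there. In particular $U'<0$ on $(0,r_0/4]$, and the frictionless orbit that leaves the origin toward magnet $i$ exits through side $i$.

Since $U(-r_0/2)>U(0)$, there is a first $\ell\in(0,r_0/2)$ with $U(-\ell)=U(0)$. By Rolle's theorem, the second zero of $U'$ lies in $(-\ell,0)$. By concavity, both zeros are simple and $U'(-\ell)\ne0$. The frictionless orbit along $-\mathbf e_1$ therefore turns at $x=-\ell$ and returns to the origin. By symmetry there is one such loop along each $-\mathbf e_i$.

Along the first loop,

$$V_{yy}=\frac14+\frac1{D_1^3}-\frac{2(0.75-D_2^2)}{D_2^5}\le-\nu^2,$$

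because $D_1$ is larger and $D_2$ is smaller than at the origin. For a transverse variation $Y$, we then have $(Y\dot Y)^{\displaystyle\cdot}=\dot Y^2-V_{yy}Y^2>0$. The variation that decays as $t\to-\infty$ thus cannot decay as $t\to+\infty$. Hence the stable and unstable manifolds of the origin intersect transversally along each loop, within their energy level.

*Nondegeneracy.* In polar coordinates $(r,\vartheta)$, write $1/D_i=F(c_i)$, where $c_i$ is the cosine of the angle to $\mathbf e_i$. For $r>0$ we have $F'''>0$. The $c_i$ are the roots of $4c^3-3c=\cos3\vartheta$. Differentiating $\sum_iF(c_i)$ with respect to $\cos3\vartheta$ therefore gives one quarter of the second divided difference of $F'$. It follows that

$$\partial_\vartheta V=\tfrac38F'''(\xi)\sin3\vartheta\qquad\text{for some }\xi\in[-1,1].$$

All critical points thus lie on the symmetry axes and are nondegenerate in the transverse direction.

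On the $x$ axis, all forces point inward outside $[-r_0/2,r_0]$, so only the interval $[r_0/4,r_0]$ remains to be examined. Where $r_0-x\ge0.1$, the first magnet pulls with a force above $2.9$ and the opposing forces total less than $2.5$, so $U'<0$. Where $r_0-x<0.1$, the first magnet contributes more than $22$ to $U''$ and the other two together more than $-11$, so $U''>0$. Since $U'(r_0)>0$, the interval contains exactly one critical point, a nondegenerate minimum.

Thus $V$ has three minima, three saddles, and one maximum, all nondegenerate. The highest critical value is $V(0)$, so $K$ is connected for $E_0>V(0)$.

*Horseshoe.* Near the origin, choose smooth coordinates

$$\mathbf p=\tfrac12(\mathbf x-\mathbf v/\nu)+O(|z|^2),\qquad\mathbf q=\tfrac12(\mathbf x+\mathbf v/\nu)+O(|z|^2)$$

in which the frictionless stable and unstable manifolds are $\mathbf q=0$ and $\mathbf p=0$. Both are invariant and lie in $H=V(0)$. Hence

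$$\dot{\mathbf p}=-\nu\mathbf p+O(|z||\mathbf p|),\qquad\dot{\mathbf q}=\nu\mathbf q+O(|z||\mathbf q|),$$

$$H-V(0)=-2\nu^2\,\mathbf p\cdot\mathbf q+O(|z||\mathbf p||\mathbf q|).\tag{S7}$$

For a small $\rho$, take the entry section $|\mathbf p|=\rho$, with coordinates $(q_\perp,\arg\mathbf p,H)$. Here $q_\perp$ is the component of $\mathbf q$ normal to $\mathbf p$. Likewise, take the exit section $|\mathbf q|=\rho$, with coordinates $(\arg\mathbf q,p_\perp,H)$. These are valid coordinates by Eq. (S7) and the implicit function theorem.

Loop $i$ leaves at an angle $\psi_i$ and returns at an angle $\phi_i$, both within $O(\rho)$ of the direction $-\mathbf e_i$. The orbit toward magnet $i$ leaves at an angle $\chi_i$ within $O(\rho)$ of $\mathbf e_i$. At the energy $E_*=V(0)+2\nu^2\rho s_0$, with $s_0>0$, define

$$\begin{aligned}Q_i&=\{|q_\perp|\le4s_0,\ |\arg\mathbf p-\phi_i|\le\rho\},\\R_i&=\{|\arg\mathbf q-\psi_i|\le\theta_0,\ |p_\perp|\le6s_0\},\\X_i&=\{|\arg\mathbf q-\chi_i|\le\theta_0,\ |p_\perp|\le6s_0\}.\end{aligned}$$

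In each rectangle the first coordinate plays the role of $u$. We choose $\rho$, then $\theta_0$, then $s_0$ sufficiently small.

On $Q_i$, Eq. (S7) shows that the component of $\mathbf q$ along $\mathbf p$ is $-s_0[1+O(\rho)]$. The direction of $\mathbf q$ therefore lies within $\arctan4+O(\rho)$ of $\mathbf e_i$, and it deviates by $\pm\arctan4+O(\rho)$ on the two edges. During the passage to the exit section, $\int|z|\,dt=O(\rho)$. Thus $\arg\mathbf q$ changes by $O(\rho)$, and $|\mathbf p||\mathbf q|$ changes by a factor $1+O(\rho)$. On exit, $|\mathbf p|<5s_0$.

The directions $-\mathbf e_j$ with $j\ne i$ lie at $\pm60^\circ$ from $\mathbf e_i$, while $\arctan4>75^\circ$. Hence $Q_i$ covers $X_i$ and both $R_j$ with $j\ne i$, all under a single map.

Next follow loop $i$. At $s_0=0$, transversality says that the returning $q_\perp$ has a simple zero at $\arg\mathbf q=\psi_i$. For small $\theta_0$, it has opposite signs at $\psi_i\pm\theta_0$, and $|\arg\mathbf p-\phi_i|<\rho$ in between. By continuity, $R_i$ covers $Q_i$ for small $s_0$. Also by continuity, all orbits from $X_i$ leave through side $i$.

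The chains $Q_i\to R_j\to Q_j$ give property (a). The chains $Q_i\to X_i$ and $Q_i\to R_j\to Q_j\to X_j$ give property (b). The magnetic pendulum therefore has a leaking horseshoe. ∎

## Survival Probability

*Proof of (iv).* For $\alpha>0$ all equilibria are hyperbolic. By the Bowen–Ruelle volume lemma [20], the points that remain in a small neighborhood of a hyperbolic equilibrium for a time $t$ have volume comparable to $e^{-\kappa t}$, where $\kappa$ is the sum of its positive eigenvalues. This gives the lower bound. At the center of the magnetic pendulum, $\kappa=\sqrt{\alpha^2+4\nu^2}-\alpha$, which is less than $2.44$ for $\alpha=0.2$.

For the upper bound, we may assume that $\alpha t$ exceeds a large constant, since otherwise the prefactor $C$ suffices. Take $\rho$ so small that an orbit within $\rho$ of a minimum has settled. Set $\vartheta=e^{-c_1\alpha t}$, with $c_1$ small enough that the intervals in (D1) have total length at most $t/2$.

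By (D2), an orbit that is unsettled at time $t$ spends a time of at least $t/3$ within $\rho$ of unstable equilibria, in at most $n_0=C(1+\vartheta/\alpha)$ separate stays. Put

$$\tau=\frac{t}{6n_0}\ge c\min\{t,e^{c_1\alpha t}\},$$

and let $Z$ be the set of points that remain within $\rho$ of an unstable equilibrium for a time $\tau$. Discarding the last $\tau$ units of each stay, we see that the orbit spends a time of at least $t/6$ in $Z$.

The vector field has divergence $-n\alpha$. Fubini's theorem and (L2) therefore give

$$\frac t6\,P(t)\operatorname{vol}K\le\int_0^te^{n\alpha t'}\operatorname{vol}Z\,dt'\le Ct\,e^{n\alpha t-\lambda\tau}.$$

For small $\alpha$ we have $n\alpha t\le\lambda\tau/2+C$, and Eq. (5) follows. ∎
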